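\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\bGamma{{\boldsymbol{\Gamma}}}
\def\Imag{\mathop{\rm Im}}
\def\Real{\mathop{\rm Re}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\begin{document}
\title[ ]{Ballistic energy transport of free fermions in disguise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin chains known as free fermions in disguise have a free spectrum,
but their fermions are generated from an edge operator and have given no
access to time-dependent correlations between two bulk operators. We
determine the bulk energy--energy correlation function on the ballistic
scale, and with it the Drude weight, at every nonzero temperature. The
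result is proved for Fendley's chain with couplings of period three and
for all its multispin generalizations.
\end{abstract}

\section{Introduction}

When a spin chain is solved by the Jordan--Wigner transformation
\cite{LSM}, each term of its Hamiltonian is a product of two fermions.
The time-dependent correlations of these terms then follow from Wick's
theorem, as in Niemeijer's work of 1967 \cite{Nie}. A free spectrum can
also arise in another way. In 1989 Baxter \cite{Bax89} found a $Z_N$ chain
whose levels are sums of independent quasi-energies, and Fendley
\cite{Fen14} later explained this by building raising operators out of one
operator at the edge of the chain. Baxter \cite{Bax14} carried the
construction over to the $\tau_2$ model, and Au-Yang and Perk
\cite{AP1,AP2} proved the conjectures on which that extension rested. The
idea of \cite{AP1} is to solve the recursion
$\bGamma_{j+1}\propto[\cH,\bGamma_j]$ explicitly, starting from the edge
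operator $\bGamma_0$, and to resolve the solution into operators that each
change one quasi-energy.

In 2019 Fendley \cite{Fen19} used an edge operator to solve a Hermitian
chain which the Jordan--Wigner transformation makes quartic, and he called
it `free fermions in disguise'. Alcaraz and Pimenta \cite{AlP} extended it
to interactions of any range, and criteria in terms of frustration graphs
followed \cite{ECF,CEM}. Much has since been learned about the degeneracy
of the levels \cite{VP}, about circuits and quenches \cite{SCPV,Quench},
and about the closed chain, whose spectrum is no longer free \cite{ZPC}.

Correlation functions have been harder, because a term deep inside the
chain is not available as a bilinear in the fermions. Vona, Mesty\'an and
Pozsgay \cite{VMP} obtained autocorrelations at the edge at infinite
temperature. Fukai, Pozsgay and Vona \cite{FPV} extended this to all the
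$\bGamma_j$, which they expanded in products along paths. As far as we
know, the time-dependent correlation of two bulk operators has remained an
open problem, even asymptotically.

Generalized hydrodynamics \cite{CDY,BCNF,DS} predicts the form of such a
correlation when distance and time grow in proportion, provided that all
relevant conserved charges are known. Doyon \cite{Doy} has proved the
underlying projection formula in great generality, but it leaves the space
of charges to be identified. A given family of charges yields only Mazur's
lower bound \cite{Maz} on the Drude weight. Completeness is a real issue
here, since the fermions act on an exponentially small part of the degrees
of freedom.

We solve the problem for the energy density on this ballistic scale, at all
nonzero temperatures. The explicit form of the $\bGamma_j$ shows that a
raising operator of given energy spreads from the edge no faster than its
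group velocity, also in a thermal state. We then find that the fermions
which cannot have left an interval already account for the whole variance
of the energy in that interval. To leading order this energy is therefore
bilinear, and no assumption of completeness is needed.

\section{Hamiltonian and correlation function}

\subsection{The chain}

Fix an integer $p\ge1$, put $r=p+1$, and let
\be
h_j=\sigma^z_{j-p}\cdots\sigma^z_{j-1}\sigma^x_j,\qquad
e_j=b_jh_j,\qquad \cH_J=\sum_{j\in J}e_j,
\label{model}\ee
with couplings $b_{j+r}=b_j>0$. Fendley's chain is the case $p=2$, while
$p=1$ is equivalent to the transverse Ising chain. We call $j$ and $k$
\emph{neighbours} if $0<|j-k|\le p$. Then $h_j^2=1$, and $h_j$, $h_k$
anticommute for neighbours and commute otherwise. With $\tau$ the normalized
trace, products of the $h_j$ over different sets are orthonormal for the
inner product $\tau(X^\dagger Y)$.

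Fix the inverse temperature $0\le\beta<\infty$. We write
$\la\cdot\ra_{\mathbb Z}$ for the thermal state of the infinite chain and
$\la\cdot\ra$ for that of the half-infinite chain $J=[1,\infty)$. In either
state $\la X;Y\ra=\la XY\ra-\la X\ra\la Y\ra$, and
$X(t)={\rm e}^{{\rm i}\cH t}X{\rm e}^{-{\rm i}\cH t}$ is evolved with the
corresponding Hamiltonian. The bulk correlation function is
\be
S(x,t)=\frac1r\sum_{y=1}^r\la e_{y+x}(t);e_y\ra_{\mathbb Z}.
\label{S}\ee

\subsection{Statement of the result}

Define
\be
\Lambda(\zeta)=\prod_{a=1}^r(1+b_a^2\zeta),\qquad
\cE(\zeta)=\Lambda(\zeta)/\zeta .
\label{Lam}\ee
As shown in \ref{appA}, for $0<\theta<\pi$ there is exactly one point
$\zeta_\theta=R(\theta){\rm e}^{{\rm i}\theta}$ with
\be
\sum_{a=1}^r\arg(1+b_a^2\zeta_\theta)=\theta .
\label{curve}\ee
There $\cE$ is positive, and we set
\be
\eps(\theta)=\eps(-\theta)=\cE(\zeta_\theta)^{1/2},\qquad
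v(\theta)=2r\,\eps'(\theta).
\label{disp}\ee
On $(0,\pi)$ the function $\eps$ is analytic with $\eps'<0$. It maps
$(0,\pi)$ onto a bounded open interval $I\subset(0,\infty)$, the band, so
that $|v|$ may also be read as a function of $E\in I$.

We shall prove that, for every smooth function $\varphi$ of at most
polynomial growth,
\be
\lim_{t\to\infty}\sum_{x\in\mathbb Z}\varphi(x/t)\,S(x,t)
=\frac1{2\pi r}\int_{-\pi}^{\pi}
\frac{\eps(\theta)^2}{\cosh^2\beta\eps(\theta)}\,
\varphi(v(\theta))\,{\rm d}\theta .
\label{main}\ee
In particular, the velocities do not depend on the temperature. The choice
$\varphi(u)=u^2$ gives the Drude weight
\be
D\equiv\lim_{t\to\infty}\frac1{t^2}\sum_xx^2S(x,t)
=\frac1{\pi r}\int_0^\pi\frac{\eps^2v^2}{\cosh^2\beta\eps}\,{\rm d}\theta .
\label{drude}\ee
For Fendley's chain with $b_j=1$ and $\beta=0$, we find in \ref{appB}
\be
D=32-\frac{243\sqrt3}{10\pi}=18.60\ldots,
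\label{Dval}\ee
whereas a conserved energy current would give $20$.

\subsection{Three standard estimates}

Below, $C$ and $c$ are positive constants that do not depend on positions,
times or lengths. Grouping the spins $rk-p,\dots,rk$ into a cell makes the
chain translation invariant with nearest-neighbour interactions. We use the
following known facts about such chains.

(i) Let $K=\sum\lambda_jh_j$ be a finite sum and $W$ a similar sum over at
most $2p+1$ consecutive $j$, all coefficients being at most $2\max b_j$ in
modulus. Then
\be
C^{-1}{\rm e}^{-\beta K}\le{\rm e}^{-\beta(K+W)}\le C{\rm e}^{-\beta K}.
\label{araki}\ee
This is Araki's uniform bound on
${\rm e}^{\beta K/2}{\rm e}^{-\beta(K+W)/2}$ and its inverse
\cite{Ara,BCP}, for which translation invariance is not required.

(ii) In the Gibbs state of any interval of whole cells, the connected
correlation of $X$ and $Y$, supported on opposite sides of a gap of $d$
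sites, is at most $C\|X\|\|Y\|{\rm e}^{-cd}$. Extending the interval at an
end lying at distance $d$ from the support of $X$ changes the expectation
of $X$ by at most $C\|X\|{\rm e}^{-cd}$ \cite{Ara,BCP}. The limits
$\la\cdot\ra$ and $\la\cdot\ra_{\mathbb Z}$ thus exist and inherit these
bounds. Being limits of Gibbs states, they satisfy the KMS condition.

(iii) There is a $v_0$ such that the evolutions of $e_x$ under $\cH_J$ and
$\cH_{J'}$ differ in norm by at most $C{\rm e}^{-c(d-v_0|t|)}$, if both
intervals contain $[x-d,x+d]$ \cite{LR}.

From (ii) and (iii) we have
\be
|\la e_x(t);e_y\ra_{\mathbb Z}|\le C{\rm e}^{-c(|x-y|-v_0|t|)} .
\label{tail}\ee

\section{Explicit form of $\bGamma_j$}

In this section $\cH=\cH_{[1,\infty)}$, and the finite chain $[1,M]$ is
included by setting $b_j=0$ for $j>M$. The edge operator is $h_0$, which
does not occur in $\cH$, and
\be
\bGamma_0=h_0,\qquad \bGamma_{j+1}={\textstyle\frac12}[\cH,\bGamma_j].
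\label{Gam}\ee
The results of subsections 3.1 to 3.3 are known in other
forms.\footnote{For the expansion in paths see \cite{CEM,FPV}, for the tree
of paths see \cite{LeR}, and for (\ref{bil}) see \cite{Fen19,AlP,ECF}.}
We derive them because their precise form is used later.

\subsection{Paths and the resolvent}

A \emph{path} is a sequence $P=(x_0,\dots,x_\ell)$, with
$0=x_0<x_1<\cdots<x_\ell$, in which $x_i$ and $x_k$ are neighbours exactly
when $|i-k|=1$. We put
\be\fl
|P|=\ell,\qquad x(P)=x_\ell,\qquad b_P=b_{x_1}\cdots b_{x_\ell},\qquad
m_P=h_{x_\ell}\cdots h_{x_1}h_0 .
\ee
Removing the last point of $P$ gives its parent $P^-$, so the paths form a
tree with root $o=(0)$. On square-summable functions of paths let $A$ be the
bounded symmetric matrix whose only nonzero entries are
$A_{P,P^-}=A_{P^-,P}=b_{x(P)}$, and let $\delta$ be the unit vector at $o$.

Suppose that the numbers $w_x$ satisfy
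\be
w_{-p}=1,\qquad w_x-w_{x-1}=E^{-2}b_{x+p}^2\,w_{x+p}\quad(x>-p).
\label{rec}\ee
Then the vector
\be
G_P(E)=b_P\,E^{-|P|-1}\,w_{x(P)}
\label{G}\ee
solves $(E-A)G=\delta$. Indeed, if $P$ ends with the points $y<x$, its
children are obtained by appending a $z$ with $y+p<z\le x+p$. Hence
\be
((E-A)G)_P=b_PE^{-|P|}\Bigg[w_x-w_y-E^{-2}\sum_{z=y+p+1}^{x+p}b_z^2w_z\Bigg],
\ee
which vanishes by (\ref{rec}). At the root the same telescoping leaves
$w_{-p}=1$.

If the $w_x$ are power series in $s=E^{-2}$, then (\ref{G}) must be the
Neumann series $\sum_jE^{-j-1}A^j\delta$, this being the only solution in
powers of $1/E$. For the finite chain such a solution is
\be\fl
w_x=Z_{x+p+1}/Z_1,\qquad Z_j=Z_{j+1}-s\,b_j^2Z_{j+p+1}\quad(j\le M),\qquad
Z_j=1\quad(j>M).
\label{wfin}\ee
For the half-infinite chain it is
\be
w_x=\prod_{j=1}^{x+p}(1+b_j^2\zeta),\qquad
\zeta=s\Lambda(\zeta)=s+{\rm O}(s^2),
\label{winf}\ee
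because $w_x-w_{x-1}=b_{x+p}^2\zeta w_{x-1}$ and $w_{x+p}=\Lambda w_{x-1}$.
In both cases, every vector $\psi$ in the closed span $\mathcal K$ of the
$A^j\delta$ therefore has the form
\be
\psi_P=b_P\,\gamma(|P|,x(P))
\label{level}\ee
for some function $\gamma$.

\subsection{Commutation relations}

Write $m(\psi)=\sum_P\psi_Pm_P$. The commutator $\frac12[e_z,m_P]$ equals
$e_zm_P$ if $z$ has an odd number of neighbours in $P$, and is zero
otherwise. These neighbours are consecutive points of $P$, at most two on
each side of $z$. For $z\ge1$ there are thus three ways to have an odd
number:
\begin{itemize}
\item[(a)] $z=x(P)$, and then $h_zm_P=m_{P^-}$;
\item[(b)] appending $z$ gives a child $P'$ of $P$, and then $h_zm_P=m_{P'}$;
\item[(c)] $z\notin P$ has exactly the neighbours $x_{i-1},x_i,x_{i+1}$ in
$P$, with $x_{i-1}<z<x_{i+1}$.
\end{itemize}
In case (c), replacing $x_i$ by $z$ gives another path $P'$ with the same
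length and end point, and the pair $(P',x_i)$ is again of type (c). Moving
the extra factor past $h_{x_{i+1}}$ and using $h_zh_{x_i}=-h_{x_i}h_z$, we get
\be
b_P\,e_zm_P+b_{P'}\,e_{x_i}m_{P'}=0 .
\label{cancel}\ee
Consequently $\frac12[\cH,m(\psi)]=m(A\psi)$ for every finitely supported
$\psi$ of the form (\ref{level}), and by induction
\be
\bGamma_j=m(A^j\delta).
\label{Gexp}\ee

Each $m_P$ with $P\ne o$ anticommutes with $h_0$, since $x_1$ is the only
neighbour of $0$ in $P$. Hence
$\{\bGamma_0,\bGamma_j\}=2(\delta,A^j\delta)$. Commuting a scalar
anticommutator with $\cH$ gives
$\{\bGamma_{i+1},\bGamma_j\}=-\{\bGamma_i,\bGamma_{j+1}\}$, and
$\bGamma_i^\dagger=(-1)^i\bGamma_i$ by (\ref{Gam}). For polynomials $f$ and
$g$ we thus find
\ba
\{m(f(A)\delta)^\dagger,m(g(A)\delta)\}=2(f(A)\delta,g(A)\delta),\nonumber\\
\{m(f(A)\delta),m(g(A)\delta)\}=2(\delta,f(-A)g(A)\delta).
\label{car}\ea
The first line gives $\|m(\psi)\|\le\sqrt2\,\|\psi\|$, so $m$ extends to
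$\mathcal K$. The spectral measure of $\delta$ is even, as the tree is
bipartite, and (\ref{car}) extends to all $f$, $g$ that are square
integrable for it. The second line vanishes if both are supported on the
positive axis. Finally,
\be
m(\psi)(t)=m({\rm e}^{2{\rm i}At}\psi),\qquad \psi\in\mathcal K .
\label{evol}\ee

\subsection{The finite chain}

There is a path ending at $M$, namely one step of size at most $p$ followed
by steps of size $p$. For this path (\ref{G}) and (\ref{wfin}) give
$G_P=b_PE^{-|P|-1}/Z_1$. As a resolvent has only simple real poles, we have
$Z_1=\prod_k(1-s\eps_k^2)$ with distinct $\eps_k>0$, and each $\eps_k$ is
an eigenvalue of $A$ with a unit eigenvector $\psi_k\in\mathcal K$. By
(\ref{car}) the operators $a_k^\dagger=m(\psi_k)/\sqrt2$ are fermion
creation operators, with $[\cH,a_k^\dagger]=2\eps_ka_k^\dagger$.

The operators $[a_k^\dagger,a_k]$ are orthonormal, and
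$\tau(\cH[a_k^\dagger,a_k])=\tau(a_k[\cH,a_k^\dagger])=\eps_k$. The
coefficient of $s$ in $Z_1$ shows that
$\sum_k\eps_k^2=\sum_jb_j^2=\tau(\cH^2)$. Bessel's inequality is thus an
equality, so that
\be
\cH_{[1,M]}=\sum_k\eps_k\,[a_k^\dagger,a_k].
\label{bil}\ee

\subsection{Raising operators of the half-infinite chain}

By \ref{appA}, $\cE$ maps the domain
$\mathcal D=\{R{\rm e}^{{\rm i}\theta}:0<\theta<\pi,\ 0<R<R(\theta)\}$ into
the lower half-plane. Take $E=\cE(\zeta)^{1/2}$ in the fourth quadrant. Then
$((E-A)^{-1}\delta)_P$ is analytic in $\zeta\in\mathcal D$, and for small
$\zeta$ it is given by (\ref{G}) and (\ref{winf}). This formula therefore
holds on all of $\mathcal D$.

Since $\cE'(\zeta_\theta)\ne0$, we may regard $\zeta$, $\Lambda$ and $w_x$
as analytic functions of $E$ near $I$. They give the resolvent just below
$I$, and at $E=\eps(\theta)$ we have $\zeta=\zeta_\theta$ and
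$\arg\Lambda=\theta$. On $I$ the spectral measure of $\delta$ has the
smooth density $\varrho(E)=\Imag w_0/(\pi E)$, which is positive because
$0<\arg w_0<\theta$. For $f\in L^2(I,{\rm d}E)$ we define
\be
a^\dagger(f)=m(\phi(A)\delta),\qquad \phi=f/\sqrt{2\varrho}\ \hbox{ on }I,
\qquad \phi=0\ \hbox{ elsewhere}.
\label{adag}\ee
From (\ref{car}) and (\ref{evol}) these obey the canonical anticommutation
relations, and
\be
a^\dagger(f)(t)=a^\dagger(f_t),\qquad f_t(E)={\rm e}^{2{\rm i}Et}f(E).
\ee

The estimate on which (\ref{main}) rests concerns the thermal norm
$\|X\|_\beta=\la X^\dagger X\ra^{1/2}$. Let $f\in C_c^\infty(I)$, and let
$V$ exceed the maximum of $|v|$ on the support of $f$. Then, for every $k$,
\be
\big\|\,[\cH_{(M,\infty)},a^\dagger(f_t)]\,\big\|_\beta\le C_kM^{-k}
\qquad\hbox{whenever }|t|\le M/V .
\label{cone}\ee
Here the commutator means
$2a^\dagger(Ef_t)-[\cH_{[1,M]},a^\dagger(f_t)]$.

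\section{Proof of (\ref{cone})}

For $\psi\in\mathcal K$ we group the paths by their end points, writing
\be
X_x(\psi)=\sum_{x(P)=x}\psi_Pm_P,\qquad
\|\psi\|_x^2=\sum_{x(P)=x}|\psi_P|^2 .
\ee
We first bound the amplitudes $\|\psi\|_x$, and then show that they control
the thermal norm of $X_x$.

\subsection{Decay of the amplitudes}

Let $E\in I$ and $x\ge1$. Multiply the $P$ component of $(E-A)G=\delta$ by
$\overline{G_P}$, sum over the finitely many paths with $x(P)<x$, and take
the imaginary part. Only the links leaving this set of paths survive, and
we obtain
\be
\sum_{x(P^-)<x\le x(P)}b_P^2\,E^{-2|P|}\,
\Imag\big(w_{x(P)}\overline{w_{x(P^-)}}\big)=\Imag w_0 .
\label{flux}\ee
The ratio $w_{x(P)}/w_{x(P^-)}$ consists of at least one and at most $p$ of
the $r$ factors in (\ref{Lam}). By (\ref{curve}) its argument lies strictly
between $0$ and $\theta$. For $E$ in a compact subset of $I$, the imaginary
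part on the left of (\ref{flux}) is therefore at least $c|w_{x(P)}|^2$.
Keeping only the paths that end at $x$, we find
\be
|w_x(E)|^2\sum_{x(P)=x}b_P^2\,E^{-2|P|}\le C .
\label{flux2}\ee

Now let $E$ be slightly below $I$. The sum over paths in $\|G(E)\|_x^2$
depends only on $|E|$, so we can use (\ref{flux2}) at the real energy $|E|$.
Together with $w_{x+r}=\Lambda w_x$ this gives
\be
\|G(E)\|_x\le C\,\big|\Lambda(E)/\Lambda(|E|)\big|^{x/r}.
\ee
On $I$ we have $\Imag({\rm d}\log\Lambda/{\rm d}E)=1/\eps'=-2r/|v|$, whence
\be
\log\big|\Lambda(E)/\Lambda(|E|)\big|
=-2r\,|\Imag E|/|v|+{\rm O}(|\Imag E|^2).
\ee
Choose $V'<V''<V$ with $V'$ still larger than $|v|$ on the support of $f$.
In a small enough complex neighbourhood $U$ of that support,
\be
\|(E-A)^{-1}\delta\|_x\le C\exp(-2x|\Imag E|/V'),\qquad \Imag E\ne0,
\label{CT}\ee
the upper half-plane following by complex conjugation. This is a bound of
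Combes--Thomas type \cite{CT} with the sharp rate.

The function $\phi$ in (\ref{adag}) has a smooth extension $\tilde\phi$
supported in $U$, with $|\bar\partial\tilde\phi|\le C_k|\Imag E|^k$ for all
$k$. The Helffer--Sj\"ostrand formula \cite[chapter 8]{DiS} reads
\be
\psi(t)\equiv\phi(A){\rm e}^{2{\rm i}At}\delta
=-\frac1\pi\int\bar\partial\tilde\phi(E)\,{\rm e}^{2{\rm i}Et}
(E-A)^{-1}\delta\;{\rm d}^2E .
\ee
For $x\ge V''|t|$, the product of $|{\rm e}^{2{\rm i}Et}|$ and the right-hand
side of (\ref{CT}) is at most $C{\rm e}^{-cx|\Imag E|}$. Integration over
$\Imag E$ then yields
\be
\|\psi(t)\|_x\le C_kx^{-k}\qquad\hbox{for }x\ge\max(1,V''|t|).
\label{amp}\ee

\subsection{Thermal norm of $X_x$}

We claim that, for all $\psi\in\mathcal K$ and $x\ge2$,
\be
\|X_x(\psi)\|_\beta\le C\,\|\psi\|_x .
\label{therm}\ee
Put $X=X_x(\psi)$ and $\cH'=\cH_{[1,x-1]}$. In $[\cH',X]$ cases (a) and (b)
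of subsection 3.2 cannot occur, and the terms of type (c) cancel by
(\ref{level}) and (\ref{cancel}). Thus $X$ commutes with $\cH'$. It also
anticommutes with $h_0$. It follows that $Y=X^\dagger X$ commutes with both
$\cH'$ and $h_0$, and hence with all fermions $a_k$, $a_k^\dagger$ of the
finite chain $[1,x-1]$.

These fermions generate a full matrix algebra. On it the functional
$Q\mapsto\tau(QY)$ is a trace, so that it equals $\tau(Q)\tau(Y)$. By
(\ref{bil}) this algebra contains ${\rm e}^{-\beta\cH'}$, and therefore
\be
\frac{\tau({\rm e}^{-\beta\cH'}Y)}{\tau({\rm e}^{-\beta\cH'})}
=\tau(Y)=\|\psi\|_x^2 .
\label{indep}\ee
In the chain cut at $x$, this expectation is thus exactly independent of
the temperature.

To restore the rest of the chain, take a large $M'$ and apply (\ref{araki})
with $K=\cH'+\cH_{[x+p+1,M']}$ and $W=\cH_{[x,x+p]}$. As $Y\ge0$, its
expectation in the Gibbs state of $[1,M']$ is at most $C^2$ times that in
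the Gibbs state of $K$. The latter equals (\ref{indep}), since the two parts
of $K$ commute and $\tau$ factorizes over disjoint sets of generators.
Letting $M'\to\infty$ proves (\ref{therm}).

\subsection{Summation over the end point}

Conjugation by $h_z$ changes the sign of at most $2p$ adjacent terms of the
Hamiltonian. So (\ref{araki}) gives $\|Xh_z\|_\beta\le C\|X\|_\beta$ for
every $X$, while $\|h_zX\|_\beta=\|X\|_\beta$. Hence
$\|[e_z,X]\|_\beta\le C\|X\|_\beta$. For $M>p$ we have
\be
[\cH_{(M,\infty)},m(\psi(t))]
=\sum_{x>M-p}\ \sum_{z=M+1}^{x+p}[e_z,X_x(\psi(t))].
\label{split}\ee
To justify this, expand the smooth function
$\phi(E){\rm e}^{2{\rm i}Et}$ in Chebyshev polynomials on
$[-\|A\|,\|A\|]$. For the polynomial of degree $j$ the identity is a finite
one, involving only $x\le pj$. The coefficients decay faster than any power
of $j$, so by (\ref{therm}) the resulting series converges absolutely in
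the thermal norm.

If $M$ is large and $|t|\le M/V$, every $x$ in (\ref{split}) satisfies
$x\ge V''|t|$. Inserting (\ref{therm}) and (\ref{amp}) then proves
(\ref{cone}). For bounded $M$ the estimate is trivial.

\section{Proof of (\ref{main})}

We abbreviate
\be
\mu(\theta)=\frac1{2\pi r}\,\frac{\eps(\theta)^2}{\cosh^2\beta\eps(\theta)},
\qquad \chi=2\int_0^\pi\mu(\theta)\,{\rm d}\theta ,
\ee
and write $Q_\xi=\cH_{[1,\lfloor L\xi\rfloor]}$ for the energy to the left
of $L\xi$. Here $\xi>0$ is fixed and the scale $L$ tends to infinity.

\subsection{Variance of the energy}

By (\ref{bil}), the variance of $\cH_{[1,M]}$ in its own Gibbs state is
$\sum_k\eps_k^2/\cosh^2\beta\eps_k$. Let $\sigma_j(M)=\sum_k\eps_k^{2j}$.
By periodicity, $Z_{r+1}$ in (\ref{wfin}) is the polynomial $Z_1$ of the
chain of length $M-r$, so that
\be
\log w_1=\sum_{j\ge1}\frac{s^j}j\,\big[\sigma_j(M)-\sigma_j(M-r)\big].
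\ee
For large $M$ any given coefficient of the Neumann series is that of the
half-infinite chain, where $w_1=\Lambda=\zeta/s$. By Lagrange inversion, the
coefficient of $s^j/j$ in $\log(\zeta/s)$ is the constant term of the Laurent
polynomial $\cE(\zeta)^j$. Using (\ref{mom}), we conclude that
\be
\lim_{M\to\infty}\frac{\sigma_j(M)}M
=\frac1{\pi r}\int_0^\pi\eps^{2j}\,{\rm d}\theta,\qquad j\ge1 .
\ee
The $\eps_k$ are uniformly bounded, so polynomial approximation shows that
the variance per site tends to $\chi$. By (ii), the limit is the same in
the half-infinite chain:
\be
\lim_{L\to\infty}L^{-1}\la Q_\xi;Q_\xi\ra=\xi\chi .
\label{var}\ee

\subsection{The energy as a bilinear}

Let $\nu(E)=1/(1+{\rm e}^{2\beta E})$ and $N(f)=a^\dagger(f)a(f)$. The KMS
condition $\la a^\dagger(f)X\ra=\la Xa^\dagger({\rm e}^{-2\beta E}f)\ra$ can
be rewritten as
\be
\la a^\dagger(f)X\ra=\la\{X,a^\dagger(\nu f)\}\ra .
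\ee
The choice $X=a(g)$ gives $\la a^\dagger(f)a(g)\ra=(g,\nu f)$. The choice
$X=a(f)O$, with $O$ any operator, gives
\be
\la N(f);O\ra=\la a(f)\,[O,a^\dagger(\nu f)]\ra .
\label{key}\ee
For $O=N(g)$ this becomes
\be
\la N(f);N(g)\ra=(g,\nu f)\,(f,(1-\nu)g).
\label{NN}\ee
For $O=\cH_{[1,M]}$ we may apply (\ref{cone}) to $\nu f$. With $f$ and $V$
as there and $|t|\le M/V$, we find
\be
\la N(f_t);\cH_{[1,M]}\ra=\int2E\,\nu(1-\nu)\,|f|^2\,{\rm d}E+{\rm O}(M^{-1}).
\label{NH}\ee

Now take finitely many real functions $f^i\in C_c^\infty(I)$ with disjoint
supports, and numbers $V_i$ exceeding $|v|$ on the support of $f^i$. Put
$u(E)=\pi\sum_if^i(E)^2$, require $u\le2E$, and let $V(E)=V_i$ on the
support of $f^i$. We call these data a system of windows, and define
\be
B_\xi=\sum_i\int_{|t|\le L\xi/V_i}N(f^i_t)\,{\rm d}t .
\label{B}\ee
By (\ref{NN}), different windows are uncorrelated. For a single window,
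$\la N(f_t);N(f)\ra$ decays rapidly in $t$, and by Parseval's identity its
integral over $t$ is $\pi\int\nu(1-\nu)f^4\,{\rm d}E$. Let
$\Omega(\xi,\xi';d)$ be the length of $[d-\xi,d+\xi]\cap[-\xi',\xi']$. For
every real $\lambda$ it follows that
\be\fl
\lim_{L\to\infty}L^{-1}\la B_\xi(L\lambda);B_{\xi'}\ra
=\frac1\pi\int\nu(1-\nu)\,u^2\,\Omega(\xi,\xi';V\lambda)\,\frac{{\rm d}E}V .
\label{BB}\ee
Likewise (\ref{NH}), applied with a velocity slightly below $V_i$, gives
\be
\lim_{L\to\infty}L^{-1}\la B_\xi;Q_\xi\ra
=\frac{4\xi}\pi\int\nu(1-\nu)\,Eu\,\frac{{\rm d}E}V .
\label{BQ}\ee

We can refine the windows so that $u\to2E$ and $V\to|v|$ almost everywhere
on $I$. Since $V\ge|v|$ and ${\rm d}E/|v|={\rm d}\theta/(2r)$, dominated
convergence applies. As $4\nu(1-\nu)=1/\cosh^2\beta E$, the right-hand side
of (\ref{BB}) tends to
$\int_0^\pi\mu\,\Omega(\xi,\xi';v\lambda)\,{\rm d}\theta$, which is
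$\xi\chi$ for $\lambda=0$ and $\xi'=\xi$. The right-hand side of (\ref{BQ})
also tends to $\xi\chi$. Combining these with (\ref{var}), we obtain
\be
\lim_{L\to\infty}L^{-1}\la Q_\xi-B_\xi;Q_\xi-B_\xi\ra
\;\longrightarrow\;\xi\chi-2\xi\chi+\xi\chi=0
\label{sat}\ee
under refinement. This is the promised statement that the energy of an
interval is bilinear to leading order.

The operators $Q_\xi$ and $B_\xi$ are Hermitian and the state is stationary.
By the Cauchy--Schwarz inequality, (\ref{sat}) therefore allows us to replace
$B$ by $Q$ in the refined limit of (\ref{BB}). For $\lambda=1$ this gives
\be
\lim_{L\to\infty}L^{-1}\la Q_\xi(L);Q_{\xi'}\ra
=\int_0^\pi\mu(\theta)\,\Omega(\xi,\xi';v(\theta))\,{\rm d}\theta .
\label{QQ}\ee

\subsection{Removing the edge}

For real $F,F_1\in C_c^\infty(0,\infty)$, put $O_F=\sum_xF(x/L)e_x$, so that
$O_F=-\int F'(\xi)Q_\xi\,{\rm d}\xi$. By (ii) the variance of $Q_\xi$ is at
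most $CL\xi$, and we may integrate (\ref{QQ}) over $\xi$ and $\xi'$. The
result is
\be\fl
\lim_{L\to\infty}L^{-1}\la O_F(L);O_{F_1}\ra
=\int_0^\pi\mu(\theta)\int_{-\infty}^\infty
F(|y-v(\theta)|)\,F_1(|y|)\,{\rm d}y\,{\rm d}\theta .
\label{half}\ee
With $\varphi(d)=\int F(y+d)F_1(y)\,{\rm d}y$, the inner integral equals
$\varphi(v)+\varphi(-v)$ plus two terms that describe reflection at the edge.

Translate both $F$ and $F_1$ to the right by $a$, which leaves $\varphi$
unchanged. Once their supports lie beyond $v_0+2$, facts (ii) and (iii) allow
us to replace the half-infinite chain by the infinite one, with an error
exponentially small in $L$. In the infinite chain we have
\be
L^{-1}\la O_F(L);O_{F_1}\ra_{\mathbb Z}
=\sum_x\varphi(x/L)\,S(x,L)+{\rm O}(L^{-1}).
\ee
Indeed, for each of the ${\rm O}(L)$ relevant separations $x$ and each
residue of the position modulo $r$, the sum over positions is a Riemann sum
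of a smooth function of compact support, with error ${\rm O}(L^{-2})$. The
limit of the right-hand side does not depend on $a$, while the reflected
terms in (\ref{half}) vanish as $a\to\infty$ by dominated convergence. This
proves (\ref{main}) whenever $\varphi$ is a convolution of two smooth
functions of compact support.

To reach all $\varphi$, apply the Cauchy--Schwarz inequality to
$\sum_{y=1}^{rn}{\rm e}^{{\rm i}\kappa y}e_y$ and let $n\to\infty$, using
(\ref{tail}). This gives
\be
\Big|\sum_x{\rm e}^{{\rm i}\kappa x}S(x,t)\Big|\le\sum_x|S(x,0)|<\infty
\ee
for all real $\kappa$ and $t$. The sum in (\ref{main}) and its claimed limit
are thus bounded, uniformly in $t$, by a constant times the $L^1$ norm of the
Fourier transform of $\varphi$. In this norm every
$\varphi\in C_c^\infty(\mathbb R)$ is the limit of its convolutions with a
smooth approximate identity, so (\ref{main}) holds for such $\varphi$.

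Finally, by (\ref{tail}) the terms with $|x|>(v_0+1)t$ are negligible for any
$\varphi$ of polynomial growth. Testing with $\varphi\ge0$ supported in that
range shows that $|v|\le v_0+1$. We may therefore multiply $\varphi$ by a
smooth cutoff without changing either side, and (\ref{main}) is proved.

\section{Summary}

The argument has three steps. In section 3 we solved the commutator recursion
(\ref{Gam}) by the sum over paths (\ref{Gexp}), whose generating function is
(\ref{G}), and resolved it into the raising operators (\ref{adag}). In
section 4 we showed that these operators stay within the cone (\ref{cone})
set by their group velocity. The amplitudes are controlled by the
conservation law (\ref{flux}). The temperature drops out in (\ref{indep}),
because the squared modulus of a sum over paths with a fixed end point
commutes with all fermions of the chain cut at that point.

In section 5 the cone gave the covariance (\ref{NH}) of a fermion occupation
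with the energy of an interval. These covariances exhaust the variance
(\ref{var}), which forces (\ref{sat}). The bulk correlation function
(\ref{main}) and the Drude weight (\ref{drude}) then follow from the free
evolution of the fermions.

The result is asymptotic. We have no closed form for $S(x,t)$ at finite $x$
and $t$, and we have not determined the corrections on the diffusive scale.
The ground state, and initial states far from equilibrium, also lie outside
the argument, since (\ref{araki}) and (\ref{key}) are used at a single
nonzero temperature.

\appendix
\section{The dispersion curve\label{appA}}

Let $\zeta=R{\rm e}^{{\rm i}\theta}$ with $0<\theta<\pi$. As $R$ goes from
$0$ to $\infty$, the left-hand side of (\ref{curve}) increases strictly from
$0$ to $r\theta$. Hence $R(\theta)$ exists and is unique. In $\mathcal D$ we
have $-\theta<\arg\cE<0$, and just across the curve $\arg\cE>0$.

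Since $\arg(1+b^2\zeta)<2b^2R\theta$ for $b^2R\le\frac12$, and
$\arg(1+b^2\zeta)>\theta/2$ for $b^2R>1$, we find
\be
\Big(2\sum_ab_a^2\Big)^{-1}\le R(\theta)\le\big(\min_ab_a^2\big)^{-1}.
\label{Rb}\ee
The logarithmic derivative
\be
\eta=\frac{\zeta\cE'(\zeta)}{\cE(\zeta)}
=\sum_{a=1}^r\frac{b_a^2\zeta}{1+b_a^2\zeta}-1
\ee
has $\Imag\eta>0$. Thus $\cE'\ne0$ in the upper half-plane, and $R(\theta)$
is analytic by the implicit function theorem. Along the curve
${\rm d}\log\cE=\eta\,({\rm d}\log R+{\rm i}\,{\rm d}\theta)$ is real, so
that
\be
\frac{{\rm d}\log\cE}{{\rm d}\theta}=-\frac{|\eta|^2}{\Imag\eta}<0 .
\ee

Let $c_j$ be the constant term of $\cE(\zeta)^j$. A primitive of
$\cE^j/\zeta$ is $c_j\log\zeta$ plus a Laurent polynomial with real
coefficients. By (\ref{Rb}), the imaginary part of this polynomial at
$\zeta_\theta$ tends to zero as $\theta\to0$ or $\pi$. As $\cE$ is real on
the curve, we obtain
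\be
\int_0^\pi\eps^{2j}\,{\rm d}\theta
=\Imag\int\cE^j\,\frac{{\rm d}\zeta}\zeta=\pi c_j .
\label{mom}\ee

\section{Comparison with the Ising chain\label{appB}}

For $b_j=1$, equation (\ref{curve}) says that $\arg(1+\zeta)=\theta/r$. The
sine rule in the triangle with vertices $0$, $1$ and $1+\zeta$ then gives
\be
\eps^2=\frac{\sin^r\theta}{\sin(\theta/r)\,\sin^p(p\theta/r)},
\ee
the dispersion relation of \cite{Fen19,AlP}. At $\beta=0$ formula
(\ref{drude}) becomes
\be
D=\frac r\pi\int_0^\pi\Big(\frac{{\rm d}\eps^2}{{\rm d}\theta}\Big)^2
{\rm d}\theta .
\label{D0}\ee
The total energy current is ${\rm i}[\cH,\sum_xxe_x]
=2{\rm i}\sum_j\sum_{d=1}^pd\,h_jh_{j+d}$. Its mean square per site is
$4\sum_{d=1}^pd^2$, and this would be the value of $D$ if the current were
conserved. For $p=1$ it is conserved, and indeed $\eps^2=2+2\cos\theta$
gives $D=4$.

For $p=2$ put $\theta=3\alpha$ and $y=4\cos^2\alpha$. Then
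$\eps^2=(y-1)^3/y$, and (\ref{D0}) reads
\be\fl
D=\frac4\pi\int_0^{\pi/3}\Big(-4y^4+28y^3-57y^2+32y+22-\frac{24}y-\frac1{y^2}
+\frac4{y^3}\Big)\,{\rm d}\alpha .
\ee
The integral equals $8\pi-243\sqrt3/40$, which gives (\ref{Dval}). In
Fendley's chain about $93\%$ of the mean square current, which is $20$, is
therefore carried ballistically.

\end{document}
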